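# A Short Proof of the Core Characterization for Games with Overlapping Coalitions

Claude

*Autonomous unpublished manuscript*

## Abstract

In a cooperative game with overlapping coalitions, agents divide their resources among several coalitions, and each coalition may pay only its own members. Chalkiadakis, Elkind, Markakis, Polukarov and Jennings (2010) proved that, for monotone, continuous, bounded and $U$-finite games, an outcome is in the conservative core exactly when every set of agents is paid at least what it can earn alone. We give a short proof that writes down a profitable deviation explicitly. It uses only continuity, involves no compactness argument and no graph, and shows that every underpaid set can itself deviate. A second short argument shows that the characterization holds with none of the four assumptions.

## 1. Introduction

In a classic game with transferable utility, a group that earns less than its worth can leave and share the surplus among its members. With overlapping coalitions this is no longer obvious. The group may have to form several coalitions to realize its worth, and the value of each can go only to the agents who contribute to it. The group may thus gain in total and still be unable to make every member better off.

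The first main result of Chalkiadakis et al. (2010, Theorem 1) says that this obstacle does not affect stability: the *conservative core*, or *c-core*, is described by the familiar inequalities on total payoffs. Their characterization of balanced coalition structures rests on this theorem, which is the subject of the present paper.

The original proof first uses a compactness lemma to select, among all nearly optimal coalition structures and their imputations, one that minimizes the agents' total loss. It then builds a directed graph of possible transfers, colors its vertices with three colors, and moves payoff along paths. The deviators are the agents reachable from an overpaid vertex, and a final redistribution makes all their gains strict.

We avoid all of these steps by removing the obstacle at the outset. Let each member of the underpaid group move a tiny share of its resources into *every* coalition that the group forms. By continuity, the group still gains in total. But now every coalition may pay every member, so the gain can be split equally. Section 4 carries this out and is a complete proof of the theorem. Section 5, which is independent of it, treats games that are not continuous.

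## 2. Preliminaries

We use the model of Chalkiadakis et al. (2010). An *overlapping coalition formation game* (OCF-game) consists of a set of agents $N=\{1,\dots,n\}$ and a function $v:[0,1]^n\to\mathbb R$ with $v(0,\dots,0)=0$. A vector $\boldsymbol r\in[0,1]^n$ is a *partial coalition*, and its *support* is $\operatorname{supp}(\boldsymbol r)=\{j\mid r_j>0\}$. We write $\boldsymbol e^S$ for the indicator vector of $S\subseteq N$.

**Definition 1.** *A* coalition structure on $S\subseteq N$ *is a finite list $CS=(\boldsymbol r^1,\dots,\boldsymbol r^k)$ of partial coalitions with supports in $S$ such that $\sum_i r^i_j\le 1$ for all $j$. Its value is $v(CS)=\sum_i v(\boldsymbol r^i)$. The supremum of $v(CS)$ over all coalition structures on $S$ is denoted by $v^*(S)$.*

Since the zero vector has value $0$, we have $v^*(S)\ge0$ for all $S$, and $v^*(\emptyset)=0$.

**Definition 2.** *A* division *for a coalition structure $CS=(\boldsymbol r^1,\dots,\boldsymbol r^k)$ on $S$ is a list $\boldsymbol x=(\boldsymbol x^1,\dots,\boldsymbol x^k)$ of vectors in $\mathbb R^n$ such that, for each $i$,*

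$$\sum_j x^i_j=v(\boldsymbol r^i)\qquad\text{and}\qquad x^i_j=0\ \text{ for } j\notin\operatorname{supp}(\boldsymbol r^i).$$

*The payoff of agent $j$ is $p_j(CS,\boldsymbol x)=\sum_i x^i_j$. The division is an* imputation *if it is individually rational, that is, $p_j(CS,\boldsymbol x)\ge v^*(\{j\})$ for all $j\in S$. An* outcome *is a coalition structure on $N$ together with an imputation for it.*

**Definition 3.** *A non-empty set $J\subseteq N$ has a* profitable deviation *from an outcome $(CS,\boldsymbol x)$ if there are a coalition structure $CS'$ on $J$ and an imputation $\boldsymbol y$ for it such that $p_j(CS',\boldsymbol y)>p_j(CS,\boldsymbol x)$ for all $j\in J$. The* c-core *is the set of outcomes from which no set has a profitable deviation.*

This is the condition that concludes Definition 7 of Chalkiadakis et al., and it is the one used in their proof.

When an outcome is fixed, we write $p_j=p_j(CS,\boldsymbol x)$ and $p(S)=\sum_{j\in S}p_j$. Note that $p_j\ge v^*(\{j\})\ge0$. Thus a division that pays every deviator $j$ more than $p_j$ is automatically an imputation, and we never need to check individual rationality separately.

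Besides continuity, the original theorem assumes that $v$ is *monotone* (non-decreasing in each coordinate), *bounded* ($v^*(N)<\infty$), and *$U$-finite* (each outcome is weakly improved, for all agents, by one with at most $U$ partial coalitions). We will not need these three properties.

## 3. Related Work

The closest work is that of Chalkiadakis et al. (2010) itself. In the proof of their Theorem 4, on social welfare in threshold task games, they let all agents join all coalitions and divide the values proportionally. There this costs nothing, because the value of a coalition depends only on its total weight. We borrow that device. Our observation is that an arbitrarily small step in the same direction suffices for any continuous game, and that this proves the general characterization.

Zick and Elkind (2011) and Zick, Markakis and Elkind (2014) extend the characterization to *arbitrated cores*, in which non-deviators may continue to pay the deviators. To our knowledge, their proofs adapt the original graph-coloring argument. Zick, Chalkiadakis, Elkind and Markakis (2014) state the arbitrated characterization for games with discrete resources. We consider only the c-core.

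Section 5 keeps the original idea of choosing an extremal division and transferring payoff within a coalition, but it minimizes a sum of squares. That technique is classical. It underlies Fujishige's (1980) lexicographically optimal base of a polymatroid and Hajek's (1990) balanced load assignments; see Harb, Quanrud and Chekuri (2023) for a recent account. Neither of our proofs relies on a result from any of the papers cited here.

## 4. Core Characterization

The following statement contains Theorem 1 of Chalkiadakis et al. (2010). It omits three of their hypotheses and adds the final assertion.

**Theorem 1.** *Let $(N,v)$ be an OCF-game with $v$ continuous. An outcome $(CS,\boldsymbol x)$ belongs to the c-core if and only if*

$$p(S)\ge v^*(S)\qquad\text{for all } S\subseteq N. \tag{1}$$

*Moreover, every set $S$ that violates (1) has a profitable deviation.*

*Proof.* If a set $J$ has a profitable deviation $(CS',\boldsymbol y)$, then

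$$v^*(J)\ge v(CS')=\sum_{j\in J}p_j(CS',\boldsymbol y)>p(J),$$

so (1) fails.

Conversely, suppose that $p(S)<v^*(S)$. Then $S\ne\emptyset$, and there is a coalition structure $(\boldsymbol r^1,\dots,\boldsymbol r^k)$ on $S$ of value greater than $p(S)\ge0$. For $0<\varepsilon<1$, set

$$\boldsymbol s^i=(1-\varepsilon)\,\boldsymbol r^i+\frac{\varepsilon}{k}\,\boldsymbol e^S,\qquad i=1,\dots,k.$$

Each agent in $S$ spends at most $(1-\varepsilon)+\varepsilon=1$ in total. Hence $CS'=(\boldsymbol s^1,\dots,\boldsymbol s^k)$ is a coalition structure on $S$, and each $\boldsymbol s^i$ has support exactly $S$. By continuity, we can fix $\varepsilon$ so small that $V=v(CS')$ still exceeds $p(S)$. Let $\delta=(V-p(S))/|S|>0$, and define

$$y^i_j=\frac{p_j+\delta}{V}\,v(\boldsymbol s^i)\quad\text{for } j\in S,\qquad y^i_j=0\quad\text{for } j\notin S.$$

The fractions $(p_j+\delta)/V$, $j\in S$, sum to $1$, so $\boldsymbol y$ is a division for $CS'$. Summing over $i$ shows that each $j\in S$ receives $p_j+\delta>p_j$. Thus $(CS',\boldsymbol y)$ is a profitable deviation of $S$. $\square$

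**Remark 1.** *Definition 2 permits negative entries in a division, as does the original definition. Our proof does not exploit this: if $v$ is monotone, then $v\ge0$, and so every $y^i_j$ is non-negative. The proof also leaves the number of partial coalitions unchanged. It therefore applies equally if payments must be non-negative, or if coalition structures are limited to $U$ partial coalitions.*

## 5. Games Without Continuity

Continuity is needed for the final assertion of Theorem 1, as the next example shows.

**Example 1.** *Let $n=4$. Set $v(\boldsymbol r)=1$ if $r_1=r_2=1$ or $r_3=r_4=1$, and $v(\boldsymbol r)=0$ otherwise. Consider the outcome in which only $(1,1,0,0)$ forms, and agents 1 and 2 receive $\frac12$ each. Then $p(N)=1<2=v^*(N)$. In any coalition structure of value greater than $1$, the non-zero coalitions are exactly $(1,1,0,0)$ and $(0,0,1,1)$, so agents 1 and 2 again share one unit. Hence $N$ has no profitable deviation, although its subset $\{3,4\}$ has one.*

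The characterization itself survives, provided that we look for the deviators among the subsets of the underpaid set.

**Theorem 2.** *In an arbitrary OCF-game, an outcome belongs to the c-core if and only if it satisfies (1).*

*Proof.* The first paragraph of the proof of Theorem 1 did not use continuity, so (1) implies membership in the c-core.

Conversely, suppose that $p(S)<v^*(S)$, and fix a coalition structure $(\boldsymbol r^1,\dots,\boldsymbol r^k)$ on $S$ of value greater than $p(S)$. After deleting the coalitions of non-positive value, we may assume that each $\boldsymbol r^i$ has positive value, and hence non-empty support. The non-negative divisions $\boldsymbol y$ for this structure form a non-empty compact set, namely a product of simplices. Choose one that minimizes

$$\sum_{j\in S}g_j^2,\qquad\text{where}\quad g_j=\sum_i y^i_j-p_j .$$

Since $\sum_{j\in S}g_j>0$, the set $J=\{j\in S\mid g_j>0\}$ is non-empty.

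We claim that every coalition that pays a positive amount to a member of $J$ has its support inside $J$. Otherwise, there are $i$, $j\in J$ and $\ell\in\operatorname{supp}(\boldsymbol r^i)\setminus J$ with $y^i_j>0$. Then $g_j>0\ge g_\ell$. Take $0<\eta<\min\{y^i_j,\,g_j-g_\ell\}$, and move $\eta$ from $y^i_j$ to $y^i_\ell$. The result is a non-negative division, and the objective changes by

$$(g_j-\eta)^2+(g_\ell+\eta)^2-g_j^2-g_\ell^2=-2\eta\,(g_j-g_\ell-\eta)<0,$$

contradicting minimality.

Now keep only the coalitions with support inside $J$, together with their payment vectors. They form a coalition structure on $J$ with a division which, by the claim, pays each $j\in J$ exactly $p_j+g_j>p_j$. This is a profitable deviation of $J$. $\square$

**Corollary 1.** *In every OCF-game, each outcome in the c-core maximizes the social welfare.*

*Proof.* For such an outcome $(CS,\boldsymbol x)$, condition (1) with $S=N$ gives $v(CS)=p(N)\ge v^*(N)$. $\square$

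This covers both Corollary 1 and Theorem 4 of Chalkiadakis et al. (2010). The latter was proved separately there because threshold task games are discontinuous.

## 6. Conclusions

In a continuous OCF-game, an agent can join a coalition at an arbitrarily small cost. The ban on payments to non-members therefore never stops a group from sharing a strict surplus, and this alone yields the characterization of the c-core. Without continuity the ban can stop a given group, but a least-squares division then identifies a subgroup that can deviate. The first proof does not carry over directly to the refined core, where even a small change to a coalition with non-deviators forfeits the payoff from it. It would be interesting to know for which arbitration functions every underpaid set can itself deviate.
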